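\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{The optimal spectral gap estimate for stable-like processes on convex domains in dimensions three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study isotropic L\'evy processes in $\R^d$, $d\ge3$, whose L\'evy density is comparable to the $\alpha$-stable one, killed on leaving an arbitrary convex domain with inradius $r$ and diameter $L$. We prove that the spectral gap is at least $cL^{-\alpha}(r/L)^{d-1/3}$ and that this order is optimal in the class. It is already attained when the intensity of the long jumps of the stable process is multiplied by $1+\eps$, with $\eps>0$ arbitrarily small. For the stable process itself the estimate improves the best known one, and any further improvement would imply the Brunn--Minkowski inequality for the first eigenvalue in $\R^{d-1}$.
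\end{abstract}

\section{Introduction}

Let $D\subset\R^d$ be a bounded convex domain with inradius $r_D$ and diameter $L_D$. For the Dirichlet Laplacian the spectral gap $\lambda_2-\lambda_1$ is at least $c/L_D^2$ by \cite{SWYY}, and the best constant is $c=3\pi^2$ by \cite{AC}. The proofs rest on the log-concavity of the first eigenfunction \cite{BL}. For the symmetric $\alpha$-stable process, $\alpha\in(0,2)$, log-concavity fails \cite{DFGP}, and the gap also depends on the ratio $r_D/L_D$.

The planar case is now well understood. For convex domains with two perpendicular axes of symmetry the estimate
\begin{equation}\label{planar}
\lambda_2-\lambda_1\ge cL_D^{-\alpha}(r_D/L_D)^{2-\alpha}
\end{equation}
was proved by Ba\~nuelos and Kulczycki \cite{BK} for $\alpha=1$ and by Dyda and Kulczycki \cite{DK} for all $\alpha$. Chen \cite{C} recently found the asymptotics of the smallest gap among all thin planar convex domains.

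The main problem posed in \cite{DK} is to find the best lower bound for an arbitrary convex domain in $\R^d$. For $d\ge3$, thin cylinders suggest that it should again be \eqref{planar}. The best result known to us is Kwa\'snicki's estimate \cite{K}
\begin{equation}\label{kw}
\lambda_2-\lambda_1\ge cL_D^{-\alpha}(r_D/L_D)^{d},
\end{equation}
which holds for all bounded open sets and makes no use of convexity.

In this paper we solve the problem, up to constants, for the class of stable-like processes. The answer is neither \eqref{planar} nor \eqref{kw}. We first fix the definitions.

Throughout, $d\ge3$ and $\alpha\in(0,2)$. Let $\nu_0(z)=\mathcal A_{d,-\alpha}|z|^{-d-\alpha}$ be the L\'evy density of the stable process with characteristic exponent $|\xi|^\alpha$. We call a symmetric pure jump L\'evy process $X$ in $\R^d$ \emph{stable-like} if its L\'evy density $\nu$ is radial and, for some $\Lambda\ge1$,
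\begin{equation}\label{class}
\Lambda^{-1}\nu_0(z)\le\nu(z)\le\Lambda\nu_0(z),\qquad z\ne0 .
\end{equation}
No regularity of $\nu$ is assumed. The negative of the generator of $X$ killed on leaving $D$ has eigenvalues $0<\lambda_1<\lambda_2\le\dots$ and orthonormal eigenfunctions $\varphi_1>0,\varphi_2,\dots$.

\begin{thm}\label{lower}
There are $c,c'>0$, depending only on $d,\alpha,\Lambda$, such that for every stable-like process and every bounded convex domain $D\subset\R^d$,
\begin{equation}\label{main}
\lambda_2-\lambda_1\ \ge\ c\,\frac{r_D^{2d/3}|D|^{1/3}}{L_D^{d+\alpha}}\ \ge\ \frac{c'}{L_D^{\alpha}}\Big(\frac{r_D}{L_D}\Big)^{d-1/3}.
\end{equation}
\end{thm}

The proof is in Section 3. It shows that a nonnegative function whose energy is close to $\lambda_1$ must spread over a volume of order at least $r_D^{2d/3}|D|^{1/3}$. For the first eigenfunction of the Laplacian, the corresponding statement is a theorem of Beck \cite{B}. The length scale $r_D^{2/3}L_D^{1/3}$ goes back to Jerison \cite{J}. Our argument needs no information about the shape of $\varphi_1$.

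We say that \eqref{main} is \emph{attained} for a process $X$ if there are a constant $C$ and a sequence of bounded convex domains with $r_D/L_D\to0$ and
\[
\lambda_2-\lambda_1\le CL_D^{-\alpha}(r_D/L_D)^{d-1/3}.
\]
The process is kept fixed along the sequence.

\begin{thm}\label{sharp}
\begin{itemize}
\item[(a)] Let $d\ge3$ and $\alpha\in(0,2)$. There is $\eps_0>0$ such that, for every $\eps\in(0,\eps_0]$, the estimate \eqref{main} is attained for the process with L\'evy density
\[
\nu(z)=\big(1+\eps\ind_{\{|z|>1\}}\big)\nu_0(z).
\]
The domains may be chosen centrally symmetric.
\item[(b)] Let $d\ge4$ and $\alpha\in(0,2)$. There are $a,s>0$ such that \eqref{main} is attained for the stable-like process with characteristic exponent $|\xi|^\alpha+a(1-e^{-s|\xi|^2})$. This process is a subordinate Brownian motion, so its L\'evy density is radially decreasing.
\end{itemize}
\end{thm}

Thus $d-1/3$ is the optimal exponent in the class \eqref{class} for every $\Lambda>1$. In particular, for $d\ge3$ the estimate \eqref{planar} is false for processes arbitrarily close to the stable one.

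The domains in Theorem~\ref{sharp} are long needles on which $\varphi_1$ concentrates near the two ends. Such a double well appears as soon as the first eigenvalue of the cross-section is larger in the middle than at both ends. For the Laplacian this is ruled out by the Brunn--Minkowski inequality for $\lambda_1$ \cite{BL}. For the stable process the same construction gives the following alternative.

\begin{thm}\label{alternative}
Let $d\ge3$. Either \eqref{main} is attained for the symmetric $\alpha$-stable process in $\R^d$, or the first eigenvalue of the symmetric $\alpha$-stable process in $\R^{d-1}$ satisfies
\begin{equation}\label{BM}
\lambda_1(K_0+K_1)^{-1/\alpha}\ge\lambda_1(K_0)^{-1/\alpha}+\lambda_1(K_1)^{-1/\alpha}
\end{equation}
for all bounded convex domains $K_0,K_1\subset\R^{d-1}$.
\end{thm}

Section 4 contains decay estimates for $\varphi_1$. The double well is constructed in Section 5, where we also prove Theorem~\ref{alternative}. Theorem~\ref{sharp} is proved in Section 6.

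We do not determine the optimal exponent for the stable process itself, that is, for $\Lambda=1$. By Theorem~\ref{lower} and Lemma~\ref{cyl} it lies between $2-\alpha$ and $d-1/3$. We expect it to be $2-\alpha$. By Theorems~\ref{sharp} and \ref{alternative}, a proof of any exponent below $d-1/3$ must break down under arbitrarily small relative changes of $\nu_0$, and must establish \eqref{BM}. As far as we know, \eqref{BM} is open for general convex domains. Its analogue for Riesz capacities was obtained recently in \cite{CL}.

\section{Variational formula and scaling}

Constants $c,C>0$ may change from line to line. Unless stated otherwise they depend only on $d,\alpha,\Lambda$. We write $x=(x_1,x')$ and use the unitary Fourier transform.

The characteristic exponent of $X$ is $\psi(|\xi|)=\int(1-\cos\xi\cdot z)\nu(z)\,dz$. We also use the projection $\bar X$ of $X$ onto the last $d-1$ coordinates. It has exponent $\psi(|\xi'|)$ and L\'evy density $\bar\nu(z')=\int_\R\nu(z_1,z')\,dz_1$, which satisfies \eqref{class} in $\R^{d-1}$. Its first eigenvalue on $K\subset\R^{d-1}$ is denoted by $\bar\lambda(K)$. The formulas \eqref{form}--\eqref{dil} below hold both for $X$ and for $\bar X$. We let $n\in\{d,d-1\}$ be the dimension.

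The Dirichlet form is
\[
\E(v,w)=\frac12\iint(v(x)-v(y))(w(x)-w(y))\,\nu(x-y)\,dx\,dy .
\]
With $\Phi_w(z)=\int w(x)w(x+z)\,dx$ we have
\begin{equation}\label{form}
\E(w):=\E(w,w)=\int\psi(|\xi|)|\hat w(\xi)|^2d\xi=\int\big(\|w\|_2^2-\Phi_w(z)\big)\nu(z)\,dz .
\end{equation}
If $v,w\ge0$ and $vw=0$, then
\begin{equation}\label{disjoint}
\E(v,w)=-\iint v(x)w(y)\nu(x-y)\,dx\,dy .
\end{equation}
For a bounded convex domain $D$, the form domain of the killed process is the space $\D(D)$ of those $w\in H^{\alpha/2}(\R^n)$ which vanish a.e.\ outside $D$. Put
\[
Q(w)=\E(w)-\lambda_1\|w\|_2^2,\qquad w\in H^{\alpha/2}(\R^n).
\]
For a bounded Lipschitz function $g$, testing the equation for $\varphi_1$ with $g^2\varphi_1$ gives
\begin{equation}\label{gs}
Q(g\varphi_1)=\frac12\iint(g(x)-g(y))^2\varphi_1(x)\varphi_1(y)\nu(x-y)\,dx\,dy .
\end{equation}
This is the identity behind the variational formula of \cite[Theorem 1.1]{DK}.

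\begin{lem}\label{symbol}
If $\nu$ is a radial function on $\R^d$ with $0\le\nu\le\Lambda\nu_0$, then $\psi\in C^1(0,\infty)$ and $|\psi'(\rho)|\le C(d,\alpha)\Lambda\rho^{\alpha-1}$.
\end{lem}

\begin{proof}
Averaging over spheres gives $\psi(\rho)=\int(1-j(\rho|z|))\nu(z)\,dz$, where
\[
j(s)=c_d\int_{-1}^1\cos(st)(1-t^2)^{(d-3)/2}dt .
\]
Since $d\ge3$, the function $t(1-t^2)^{(d-3)/2}$ has bounded variation on $[-1,1]$. Hence $|j'(s)|\le C\min(s,1/s)$. We may therefore differentiate under the integral, and
\[
|\psi'(\rho)|\le C\Lambda\int_0^\infty\min\big(\rho t,(\rho t)^{-1}\big)t^{-\alpha}dt= C'\Lambda\rho^{\alpha-1}. \qedhere
\]
\end{proof}

Let $w_\theta(x)=\theta^{-n/2}w(x/\theta)$. Then $\|w_\theta\|_2=\|w\|_2$ and $\E(w_\theta)=\int\psi(|\xi|/\theta)|\hat w|^2$. Since $\psi(\rho)\ge\Lambda^{-1}\rho^\alpha$, Lemma~\ref{symbol} gives
\begin{equation}\label{dil}
\E(w_\theta)\le(1+C(1-\theta))\,\E(w),\qquad 1/2\le\theta\le1 .
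\end{equation}
We will also use that, for $\chi\in C_c^\infty(\R)$ with $\|\chi\|_2=1$,
\begin{equation}\label{chi}
0\le1-\Phi_\chi(t)=\tfrac12\|\chi(\cdot+t)-\chi\|_2^2\le t^2\|\chi'\|_2^2 .
\end{equation}

\begin{lem}\label{cyl}
\begin{itemize}
\item[(i)] Let $K\subset B(0,M)\subset\R^{d-1}$ be a convex domain and let $h>0$. Then
\[
\lambda_1((0,h)\times K)\le\lambda_2((0,h)\times K)\le\bar\lambda(K)+Ch^{-2},
\]
where $C$ depends also on $M$.
\item[(ii)] Let $\psi$ be nondecreasing and let $D_t=\{x':(t,x')\in D\}$. Then
\[
\E(w)\ge\int_D\bar\lambda(D_{x_1})\,w(x)^2dx,\qquad w\in\D(D).
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $v$ be the first eigenfunction of $\bar X$ on $K$. Let $w(x)=\chi(x_1)v(x')$, where $\chi\in C_c^\infty(0,h)$ and $\|\chi\|_2=1$. Then
\[
1-\Phi_w(z)=1-\Phi_v(z')+\Phi_v(z')(1-\Phi_\chi(z_1)).
\]
By \eqref{form} and \eqref{chi},
\[
\E(w)\le\bar\lambda(K)+\|\chi'\|_2^2\int_{|z'|\le2M}z_1^2\,\nu(z)\,dz .
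\]
The integral is finite because $d+\alpha>3$. Now let $\chi$ range over the unit sphere of a two-dimensional space on which $\|\chi'\|_2\le C/h$.

(ii) Use $\psi(|\xi|)\ge\psi(|\xi'|)$ and Plancherel's theorem in $x_1$.
\end{proof}

\section{Lower bound for convex domains}

Replacing $D$ by $D/r$ and $\nu$ by $r^{d+\alpha}\nu(r\,\cdot)$ preserves \eqref{class} and multiplies the eigenvalues by $r^\alpha$. So in this section we assume that $r_D=1$. Then $L_D\ge2$ and $\lambda_1\le C$. We consider functions $w$ such that
\begin{equation}\label{low}
w\in\D(D),\qquad w\ge0,\qquad\|w\|_2=1,\qquad\E(w)\le\lambda_1+L_D^{-2/3}.
\end{equation}

The next lemma says that such a function varies slowly along every long chord. We shrink $w$ slightly, slide it along the chord and average the squares. It is classical that this averaging does not increase the energy, see \cite[Chapter 7]{LL}. We need to measure how much the energy decreases.

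\begin{lem}\label{slide}
Suppose that $D$ contains an open segment of length $2\ell$ parallel to the unit vector $e$, and that $w$ satisfies \eqref{low}. Then
\[
\int(\xi\cdot e)^2\exp(-2|\xi|^2)\,|\hat w(\xi)|^2d\xi\le C\ell^{-2/3}.
\]
\end{lem}

\begin{proof}
The claim is trivial for $\ell\le8$, so let $\ell>8$. We may assume that the segment is $\{se_1:|s|<\ell\}$. Put $h=\ell^{1/3}$, $\theta=1-h^{-2}\ge3/4$ and $v=w_\theta$. Since $\ell\le L_D$, \eqref{dil} and \eqref{low} give
\begin{equation}\label{Ev}
\E(v)\le\lambda_1+Ch^{-2}.
\end{equation}
By convexity, $\theta D+se_1\subset D$ for $|s|<(1-\theta)\ell=h$. Take $0\le\chi\in C_c^\infty(-h,h)$ with $\|\chi\|_2=1$ and $\|\chi'\|_2\le C/h$, and define
\[
W(x)=\Big(\int v(x-se_1)^2\chi(s)^2ds\Big)^{1/2}.
\]
Then $W$ vanishes outside $D$ and $\|W\|_2=1$. For every $t\in\R$, the Schwarz inequality gives
\[
W(x)W(x+z)\ge\int v(x-se_1)\chi(s)\,v(x+z-(s+t)e_1)\chi(s+t)\,ds .
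\]
Integrating in $x$ we get $\Phi_W(z)\ge\Phi_v(z-te_1)\Phi_\chi(t)$. We use this with $t=0$ and with $t=z_1$. By \eqref{chi},
\[
\Phi_W(z)\ge\Phi_v(z),\qquad\Phi_W(z)\ge\Phi_v(0,z')-Ch^{-2}z_1^2 .
\]

Choose $c_0>0$ so that $\gamma(z):=c_0\exp(-|z|^2/4)\le\nu(z)$. Integrate the first inequality against $\nu-\gamma$ and the second against $\gamma$. By \eqref{form},
\[
\E(W)\le\E(v)+Ch^{-2}-\int\big(\Phi_v(0,z')-\Phi_v(z)\big)\gamma(z)\,dz .
\]
In particular $W\in\D(D)$, so $\E(W)\ge\lambda_1$. By \eqref{Ev} the last integral is at most $Ch^{-2}$. On the other hand, it equals
\[
c_0(4\pi)^{d/2}\int\big(\exp(-|\xi'|^2)-\exp(-|\xi|^2)\big)|\hat v|^2d\xi\ \ge\ c\int\xi_1^2\exp(-|\xi|^2)\,|\hat v|^2d\xi .
\]
Since $\hat v(\xi)=\theta^{d/2}\hat w(\theta\xi)$ and $1\le\theta^{-2}\le2$, the lemma follows.
\end{proof}

\begin{prop}\label{spread}
If $w$ satisfies \eqref{low}, then $\|w\|_1^2\ge c|D|^{1/3}$.
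\end{prop}

\begin{proof}
By John's theorem, $D$ contains an open ellipsoid with semi-axes $\ell_1,\dots,\ell_d$ such that $|D|\le C\ell_1\cdots\ell_d$. Take its axes as the coordinate directions.

Since $\int|\xi|^\alpha|\hat w|^2\le C$, there is $A=A(d,\alpha,\Lambda)$ such that $\int_{|\xi|>A}|\hat w|^2\le1/4$. By Lemma~\ref{slide} and Chebyshev's inequality there is $A'=A'(d,\alpha,\Lambda)$ such that
\[
\int_{|\xi|\le A,\ |\xi_i|>A'\ell_i^{-1/3}}|\hat w|^2d\xi\le\frac1{4d},\qquad i=1,\dots,d .
\]
Hence at least half of the mass of $|\hat w|^2$ lies in the box $\{|\xi_i|\le A'\ell_i^{-1/3},\ i=1,\dots,d\}$. This box has volume at most $C|D|^{-1/3}$, and $|\hat w|\le\|w\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
A convex domain satisfies $|D|\ge cr_D^{d-1}L_D$, which gives the second inequality in \eqref{main}. For the first, note that $|D|^{1/3}L_D^{-d-\alpha}\le CL_D^{-2/3}$. So we may assume that $\lambda_2-\lambda_1\le L_D^{-2/3}$.

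We split $\varphi_2$ into its nodal parts, as in \cite{BP}, and bound the jump kernel from below by its value at the diameter, as in \cite{K}. Write $\varphi_2=w_+-w_-$. Both parts are nonzero, because $\varphi_2\perp\varphi_1$. Put
\[
J=\iint w_+(x)w_-(y)\nu(x-y)\,dx\,dy\ \ge\ cL_D^{-d-\alpha}\|w_+\|_1\|w_-\|_1 .
\]
Testing the equation for $\varphi_2$ with $w_\pm$ and using \eqref{disjoint}, we get
\[
\lambda_1\|w_\pm\|_2^2\le\E(w_\pm)=\lambda_2\|w_\pm\|_2^2-J .
\]
Thus both functions $w_\pm/\|w_\pm\|_2$ satisfy \eqref{low}, and $\lambda_2-\lambda_1\ge J/\|w_\pm\|_2^2$ for both signs. By Proposition~\ref{spread},
\[
\lambda_2-\lambda_1\ge\frac{J}{\|w_+\|_2\|w_-\|_2}\ge cL_D^{-d-\alpha}|D|^{1/3}. \qedhere
\]
\end{proof}

\section{Decay of $\varphi_1$ on long domains}

In this section the process is either $X$ or $\bar X$, so that $n\ge2$. We put $p=n+\alpha$. We assume that $L\ge1$, that $D\subset(-L,L)\times B(0,M)$ is a convex domain in $\R^n$, and that $\lambda_1\le M$. Constants may depend also on $M$.

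\begin{lem}\label{moment}
Let $g$ be a Lipschitz function of $x_1$ and let $A\subset D$ be measurable. Then
\[
\int_A\int_A(g(x)-g(y))^2\varphi_1(x)\varphi_1(y)\nu(x-y)\,dx\,dy\le CL\,\Lip(g)^2\int_A\varphi_1^2 .
\]
If $n\ge3$, the factor $L$ may be omitted.
\end{lem}

\begin{proof}
Use $2\varphi_1(x)\varphi_1(y)\le\varphi_1(x)^2+\varphi_1(y)^2$ and
\[
\int_{|z_1|<2L,\ |z'|<2M}z_1^2\,\nu(z)\,dz\le C+C\int_1^{2L}t^{2-p}dt .
\]
Here $p>2$, and $p>3$ if $n\ge3$.
\end{proof}

The next lemma says that inside a barrier $\varphi_1$ is no larger than the contribution of one long jump. A polynomial lower bound for the tails in thin domains was used in \cite{DFGP} to disprove log-concavity.

\begin{lem}\label{decay}
Let $F\subset\R$ be closed and let $\eta>0$. Suppose that $Q(w)\ge\eta\|w\|_2^2$ for every $w\in\D(D)$ which vanishes where $\dist(x_1/L,F)>\eta$. Then
\[
\int_{\{x_1/L\in F\}}\varphi_1^2\le CL^{1-2p}\|\varphi_1\|_1^2,
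\]
where $C$ depends also on $\eta$.
\end{lem}

\begin{proof}
Fix an integer $N\ge2p$. For $0\le k\le N$ put
\[
F_k=\{x\in D:\dist(x_1/L,F)\le k\eta/N\},\qquad m_k=\int_{F_k}\varphi_1^2 .
\]
Let $k<N$ be an integer. Take a function $g$ of $x_1$ with $0\le g\le1$, $g=1$ on $F_k$, $g=0$ on $D\setminus F_{k+1/2}$ and $\Lip(g)\le C/L$.

By Lemma~\ref{moment}, the pairs in $F_{k+1}\times F_{k+1}$ contribute at most $CL^{-1}m_{k+1}$ to \eqref{gs}. Every other pair with $g(x)\ne g(y)$ has one point outside $F_{k+1}$ and the other in $F_{k+1/2}$, so $|x-y|\ge cL$. Since $|D|\le CL$, these pairs contribute at most
\[
CL^{-p}\|\varphi_1\|_1\int g^2\varphi_1\le CL^{1/2-p}\|\varphi_1\|_1\|g\varphi_1\|_2 .
\]
By assumption, $Q(g\varphi_1)\ge\eta\|g\varphi_1\|_2^2$. Absorbing the factor $\|g\varphi_1\|_2$ we obtain
\[
m_k\le\|g\varphi_1\|_2^2\le CL^{-1}m_{k+1}+CL^{1-2p}\|\varphi_1\|_1^2 .
\]
Since $m_N\le1$, iteration gives $m_0\le CL^{-N}+CL^{1-2p}\|\varphi_1\|_1^2$.

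Finally, $\E(\varphi_1)\le M$, so half of the mass of $|\hat\varphi_1|^2$ lies in a ball of radius $C$. Hence $\|\varphi_1\|_1\ge c$, and the term $CL^{-N}$ is absorbed.
\end{proof}

\section{Convex domains with two wells}

For convex domains $K_0,K_1\subset\R^{d-1}$ we write $K_t=(1-t)K_0+tK_1$.

\begin{prop}\label{wells}
Let $X$ be a stable-like process with nondecreasing $\psi$. Suppose that there are bounded convex domains $K_0,K_1\subset\R^{d-1}$ and $t_*\in(0,1)$ such that
\begin{equation}\label{bump}
\bar\lambda(K_{t_*})>\max\big(\bar\lambda(K_0),\bar\lambda(K_1)\big).
\end{equation}
Then \eqref{main} is attained for $X$. If moreover $0\in K_0$, $K_1=-K_0$ and $t_*=1/2$, the domains may be chosen centrally symmetric.
\end{prop}

Double wells are also the source of small gaps for the Laplacian on convex domains in negative curvature \cite{BCNSWW}, \cite{KN}. The balancing of the two wells by continuity in Step 4 follows an idea of \cite{KN}.

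\begin{proof}
In this proof constants may depend on $X,K_0,K_1,t_*$, but not on the large parameter $L$. We put $p=d+\alpha$ and $h=L^{1/3}$.

\emph{Step 1. The cross-sections.} After translations we may assume that $B(0,1/M)\subset K_i\subset B(0,M)$ for $i=0,1$ and some $M$. Comparing support functions gives
\begin{equation}\label{nest}
(1-M^2|t-s|)K_s\subset K_t\qquad\text{for }|t-s|<M^{-2}.
\end{equation}
By \eqref{dil}, the function $f(t)=\bar\lambda(K_t)$ is therefore Lipschitz on $[0,1]$. Hence the set of points where $f'$ vanishes or does not exist is mapped by $f$ onto a null set. Choose a number $f_0$ outside this null set and strictly between the two sides of \eqref{bump}.

Let $(t_0,t_1)$ be the component of $\{f>f_0\}$ containing $t_*$. Then $f'(t_0)>0>f'(t_1)$. Replacing $K_0,K_1$ by $K_{t_0},K_{t_1}$, we may assume that
\begin{equation}\label{V}
f(0)=f(1)=f_0,\qquad f(t)\ge f_0+c\min(t,1-t),\quad 0\le t\le1 .
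\end{equation}
In the symmetric case $f(1-t)=f(t)$, so the relation $K_1=-K_0$ is preserved.

\emph{Step 2. Localization at the ends.} For $|\sigma|\le1/4$ define the convex domain
\[
D^\sigma=\big\{(x_1,x'):\ x_1/L\in(0,1)\cap(\sigma,1+\sigma),\ \ x'\in K_{x_1/L}\big\}.
\]
Its inradius is comparable to $1$ and its diameter is comparable to $L$. Below, $\lambda_1$, $\varphi_1$ and $Q$ refer to $D^\sigma$, and all estimates are uniform in $\sigma$.

By \eqref{nest}, $D^\sigma$ contains $(0,h)\times(1-M^2h^{-2})K_0$ if $\sigma\le0$, and it contains $(L-h,L)\times(1-M^2h^{-2})K_1$ if $\sigma\ge0$. Lemma~\ref{cyl}(i) and \eqref{dil} give $\lambda_1\le f_0+Ch^{-2}$. Put $\rho(x)=\min(x_1,L-x_1)/h$. By Lemma~\ref{cyl}(ii) and \eqref{V},
\begin{equation}\label{pot}
Q(w)\ge h^{-2}\int(c\rho-C)w^2,\qquad w\in\D(D^\sigma).
\end{equation}
Take $w=(1+\rho)^{1/2}\varphi_1$. By \eqref{gs} and Lemma~\ref{moment} with $n=d\ge3$, we have $Q(w)\le Ch^{-2}$. So $\int(c\rho-C)(1+\rho)\varphi_1^2\le C$, which implies
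\begin{equation}\label{second}
\int(1+\rho)^2\varphi_1^2\le C .
\end{equation}
By the Schwarz inequality,
\begin{equation}\label{L1}
\|\varphi_1\|_1^2\le C\int_{D^\sigma}(1+\rho)^{-2}dx\le Ch .
\end{equation}

\emph{Step 3. The test function.} Let $g$ be the function of $x_1$ which equals $-1$ for $x_1\le L/3$, equals $1$ for $x_1\ge2L/3$, and is affine in between. Let $A=D^\sigma\cap\{L/4\le x_1\le3L/4\}$.

By \eqref{pot}, for large $L$ we may apply Lemma~\ref{decay} with $F=[1/4,3/4]$ and a fixed small $\eta$. Together with \eqref{L1} it gives
\begin{equation}\label{middle}
\int_A\varphi_1^2\le ChL^{1-2p}.
\end{equation}
In \eqref{gs}, the pairs in $A\times A$ contribute at most $CL^{-2}\int_A\varphi_1^2$, by Lemma~\ref{moment}. Every other pair with $g(x)\ne g(y)$ satisfies $|x-y|\ge L/12$. By \eqref{L1} and \eqref{middle}, for large $L$,
\begin{equation}\label{test}
Q(g\varphi_1)\le ChL^{-p},\qquad\int g^2\varphi_1^2\ge\frac12 .
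\end{equation}

\emph{Step 4. Balancing the wells.} Fix a large $L$ and put $I(\sigma)=\int g\varphi_1^2$. We have $g=\pm1$ on $D^{\pm1/4}\setminus A$. So \eqref{middle} gives $I(-1/4)<0<I(1/4)$.

The function $I$ is continuous. Indeed, let $\sigma_k\to\sigma$. Each of the domains $D^{\sigma_k}$ and $D^\sigma$ contains a homothetic copy of the other, with ratio tending to $1$. So the first eigenvalues converge, by \eqref{dil}. The first eigenfunctions are bounded in $H^{\alpha/2}$ and supported in a fixed bounded set, so they form a precompact sequence in $L^2$. Every limit point is a nonnegative normalized minimizer of $\E$ on $\D(D^\sigma)$. It therefore equals the first eigenfunction of $D^\sigma$.

Thus $I(\sigma)=0$ for some $\sigma$. In the symmetric case $D^0$ is symmetric about the point $(L/2,0)$, and we take $\sigma=0$. For this $\sigma$ we have $g\varphi_1\perp\varphi_1$, and \eqref{test} gives
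\[
\lambda_2-\lambda_1\le2Q(g\varphi_1)\le CL^{1/3-d-\alpha}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alternative}]
For the stable process $\psi(\rho)=\rho^\alpha$, and $\bar X$ is the stable process in $\R^{d-1}$. Suppose that \eqref{BM} fails for some $K_0,K_1$. Put $a_i=\bar\lambda(K_i)^{-1/\alpha}$. By scaling, both domains $K_i/a_i$ have first eigenvalue $1$. Their convex combination with $t_*=a_1/(a_0+a_1)$ is $(K_0+K_1)/(a_0+a_1)$, whose first eigenvalue is greater than $1$. So Proposition~\ref{wells} applies.
\end{proof}

\section{Sharpness of the lower bound}

It remains to verify \eqref{bump} for the two processes of Theorem~\ref{sharp}. We work in $\R^n$ with $n=d-1$, and we put $p=n+\alpha$. The form of $\bar X$ is denoted by $\E$. The form of the stable process, in any dimension, is denoted by $\E_0$.

\begin{proof}[Proof of Theorem~\ref{sharp}(a)]
Lemma~\ref{symbol}, applied to $\ind_{\{|z|>1\}}\nu_0$, gives $\psi'(\rho)\ge(\alpha-C\eps)\rho^{\alpha-1}$. So there is $\eps_0\le1$ such that $\psi$ is increasing for $\eps\le\eps_0$. Fix such an $\eps$.

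Condition \eqref{bump} is invariant under scaling. It therefore suffices to verify it for $\nu=(1+\eps\ind_{\{|z|>R\}})\nu_0$ with one value of $R$. We will fix a small $\delta\in(0,1/10)$, then let $b\to\infty$, and take
\[
R=(1+2\delta)b .
\]
The constants $c,C$ depend only on $d,\alpha$, while $C_\delta$ may depend also on $\delta$.

Let $B$ be the unit ball of $\R^{n-1}$. Consider the long double cone
\[
G=\{y\in\R^n:|y'|<1-|y_1|/(2b)\}
\]
and its truncations
\[
K=G\cap\{|y_1|<b\},\qquad K_1=G\cap\{|y_1-\delta b|<b\},\qquad K_0=-K_1 .
\]
We have $K_{1/2}\subset K$ and $\bar\lambda(K_0)=\bar\lambda(K_1)$. So it is enough to prove that
\begin{equation}\label{goal}
\bar\lambda(K_1)<\bar\lambda(K).
\end{equation}
Let $u$ be the first eigenfunction on $K$, which is even, and let $Q(w)=\E(w)-\bar\lambda(K)\|w\|_2^2$. We will cut off the left end of $u$ and attach it beyond the right end. There it interacts more strongly with the central part of $u$.

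\emph{Step 1. The kernel.} Integrating out one variable gives
\[
\bar\nu(y)=\mathcal A_{n,-\alpha}|y|^{-p}\big(1+\eps q(|y|/R)\big),
\]
where $q(\rho)=1$ for $\rho\ge1$ and
\[
q(\rho)=c_{d,\alpha}\int_{\zeta^2>\rho^{-2}-1}(1+\zeta^2)^{-(d+\alpha)/2}d\zeta,\qquad0<\rho<1 .
\]
Differentiating, we find
\begin{equation}\label{q}
q'(\rho)\ge c(1-\rho)^{-1/2},\qquad1/2\le\rho<1 .
\end{equation}

\emph{Step 2. The tails of $u$.} Let $\mu$ be the first eigenvalue of the stable process on $B$. We have
\[
|\xi'|^\alpha\le\psi(|\xi|)\le|\xi'|^\alpha+|\xi_1|^\alpha+CR^{-\alpha}.
\]
Product test functions on $(-\sqrt b,\sqrt b)\times(1-b^{-1/2})B\subset K$ show that $\bar\lambda(K)\le\mu+o(1)$ as $b\to\infty$. If $w\in\D(K)$ vanishes for $|y_1|<\eta b$, then it is supported in $\R\times(1-\eta/2)B$, so $\E(w)\ge(1-\eta/2)^{-\alpha}\mu\|w\|_2^2$. For fixed $\eta\in(0,1)$ and large $b$, such $w$ therefore satisfy
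\begin{equation}\label{coerc}
Q(w)\ge c_\eta\,\E(w)\ge c_\eta\,\mu\|w\|_2^2 ,
\end{equation}
with $c_\eta>0$ depending only on $\eta$ and $\alpha$.

Let $Z=K\cap\{|y_1|<\delta b/2\}$. By \eqref{coerc} and Lemma~\ref{decay} with $L=b$,
\begin{equation}\label{tailup}
\int_{K\setminus Z}u^2\le C_\delta b^{1-2p}\|u\|_1^2 .
\end{equation}
By the Schwarz inequality, $\int_{K\setminus Z}u\le C_\delta b^{1-p}\|u\|_1$. Hence $\int_Zu\ge\|u\|_1/2$ for large $b$.

We also need a lower bound. Let $S=((1-\delta)b,b)\times\frac12B\subset K$. For large $b$ take $0\le\chi\in C_c^\infty(S)$ with $\|\chi\|_{C^2}\le C$ and $\int\chi\ge c\delta b$. The function
\[
T\chi(x)=\frac12\int\big(2\chi(x)-\chi(x+z)-\chi(x-z)\big)\bar\nu(z)\,dz
\]
is at most $C$ on $S$, nonpositive outside $S$, and at most $-c\delta b^{1-p}$ on $Z$. Since $\int u\,T\chi=\E(u,\chi)=\bar\lambda(K)\int u\chi\ge0$, we obtain
\begin{equation}\label{taillow}
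\int_Su\ge c\delta b^{1-p}\|u\|_1 .
\end{equation}

\emph{Step 3. Cutting off an end.} Let $g$ be the function of $y_1$ which equals $0$ for $y_1\le(1-\delta-\delta^2)b$, equals $1$ for $y_1\ge(1-\delta)b$, and is affine in between. Put
\[
w=gu,\qquad J=\int_Z\int_Ku(x)w(y)\bar\nu(y-x)\,dy\,dx .
\]
Since $w=u$ on $S$, \eqref{taillow} gives $J\ge c\delta b^{1-2p}\|u\|_1^2$.

Apply \eqref{gs}. The function $g$ vanishes on $Z$ and $g^2\le g$, so the pairs with a point in $Z$ contribute at most $J$. By Lemma~\ref{moment} and \eqref{tailup}, the other pairs contribute at most $C_\delta b^{-2p}\|u\|_1^2$. Hence
\begin{equation}\label{cut}
Q(w)\le(1+C_\delta b^{-1})J .
\end{equation}

\emph{Step 4. Moving it outwards.} Let $H$ be the homothety with ratio $\theta=1-\delta$ centred at the vertex $(2b,0)$ of $G$. Put $v=\theta^{-n/2}w\circ H^{-1}$. We have $H(G)\subset G$ and $(Hy)_1=y_1+\delta(2b-y_1)$. So $v$ vanishes outside
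\[
G\cap\{(1+\delta^3)b\le y_1\le(1+\delta)b\}.
\]
Since $\|v\|_2=\|w\|_2$, \eqref{dil} and \eqref{coerc} with $\eta=1/2$ give
\begin{equation}\label{move}
Q(v)\le Q(w)+C\delta\,\E(w)\le(1+C\delta)Q(w).
\end{equation}

Let $x\in Z$ and $w(y)>0$. If $\delta b\ge4$, then
\[
(1-5\delta)R\le|y-x|,\qquad|y-x|+\delta b/2\le|Hy-x|\le R .
\]
By \eqref{q}, passing from $y$ to $Hy$ increases $q$ by at least $c\sqrt\delta$. The power $|y-x|^{-p}$ is multiplied by a factor of at least $1-C\delta$. Changing variables we get
\begin{equation}\label{gain}
\int_Z\int u(x)v(y)\bar\nu(y-x)\,dy\,dx\ge(1+c\eps\sqrt\delta-C\delta)J .
\end{equation}

\emph{Step 5. Conclusion.} Let $\check w(y)=w(-y)$ and $W=u-\check w+v$. The function $u-\check w$ is nonnegative. It equals $u$ on $Z$ and vanishes for $y_1\le-(1-\delta)b$. Its support is disjoint from that of $v$. So $W$ is a nonzero element of $\D(K_1)$.

Since $u$ is an eigenfunction and $\check w\in\D(K)$, we have $Q(u-\check w)=Q(\check w)=Q(w)$. By \eqref{disjoint} and \eqref{cut}--\eqref{gain},
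\[
Q(W)\le\Big[(2+C\delta)(1+C_\delta b^{-1})-2\big(1+c\eps\sqrt\delta-C\delta\big)\Big]J .
\]
The right-hand side is negative if we choose first $\delta$ much smaller than $\eps^2$ and then $b$ large. This proves \eqref{goal}. The symmetric case of Proposition~\ref{wells} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(b)]
Now $n\ge3$. Write $y=(y^*,y^{**})\in\R^2\times\R^{n-2}$. Let $B$ be the unit ball of $\R^{n-2}$, and let $\mu$ and $\varphi$ be the first eigenvalue and eigenfunction of the stable process on $B$. For small $\kappa>0$ and $t\in\{1,2,3\}$ put $\beta=\kappa\alpha\mu/(4\|\varphi\|_1^2)$ and
\[
\Xi(t)=\min\Big\{\E_0(v)-\beta t^2\Big(\int v\Big)^2:\ v\in\D((1-\kappa t)B),\ \|v\|_2=1\Big\}.
\]
By scaling and first order perturbation theory for the simple eigenvalue $\mu$,
\[
\Xi(t)=\mu+\kappa\alpha\mu\,(t-t^2/4)+O(\kappa^2).
\]
Fix $\kappa$ so small that $\Xi(2)>\max(\Xi(1),\Xi(3))$.

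Let $P_t=(0,tN)^2\times(1-\kappa t)B$, so that $P_2=\frac12(P_1+P_3)$. Put
\[
\Xi_N(t)=\min\Big\{\E_0(w)-\beta N^{-2}\Big(\int w\Big)^2:\ w\in\D(P_t),\ \|w\|_2=1\Big\}.
\]
We claim that $\Xi_N(t)\to\Xi(t)$ as $N\to\infty$. We have $|\xi|^\alpha\ge|\xi^{**}|^\alpha$ and
\[
\Big(\int w\Big)^2\le t^2N^2\int\Big(\int w(y^*,y^{**})\,dy^{**}\Big)^2dy^* .
\]
This gives $\Xi_N(t)\ge\Xi(t)$. For the opposite bound take $w(y)=N^{-1}\chi(y^*/N)v(y^{**})$, where $v$ is a minimizer for $\Xi(t)$, $\chi\in C_c^\infty((0,t)^2)$ and $\|\chi\|_2=1$. Since $|\xi|^\alpha\le|\xi^*|^\alpha+|\xi^{**}|^\alpha$,
\[
\Xi_N(t)\le\E_0(v)+N^{-\alpha}\E_0(\chi)-\beta\Big(\int\chi\Big)^2\Big(\int v\Big)^2 .
\]
The claim follows, because $\int\chi$ can be arbitrarily close to $t$. Fix $N$ so that $\Xi_N(2)>\max(\Xi_N(1),\Xi_N(3))$.

Finally, let $a=\beta N^{-2}(4\pi s)^{n/2}$ and $\psi(\rho)=\rho^\alpha+a(1-e^{-s\rho^2})$. The L\'evy density of this process is
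\[
\nu(z)=\nu_0(z)+a(4\pi s)^{-d/2}e^{-|z|^2/4s}.
\]
So the process is stable-like, and $\psi$ is increasing. The form of its projection is
\[
\E(w)=\E_0(w)+a\|w\|_2^2-\beta N^{-2}\iint e^{-|x-y|^2/4s}w(x)w(y)\,dx\,dy .
\]
As $s\to\infty$, the kernel $e^{-|x-y|^2/4s}$ tends to $1$ uniformly on $P_t\times P_t$. Hence $\bar\lambda(P_t)-a\to\Xi_N(t)$. For large $s$ we get $\bar\lambda(P_2)>\max(\bar\lambda(P_1),\bar\lambda(P_3))$, and Proposition~\ref{wells} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} B. Andrews, J. Clutterbuck, \emph{Proof of the fundamental gap conjecture}, J. Amer. Math. Soc. 24 (2011), 899--916.

\bibitem{BK} R. Ba\~nuelos, T. Kulczycki, \emph{Spectral gap for the Cauchy process on convex, symmetric domains}, Comm. Partial Differential Equations 31 (2006), 1841--1878.

\bibitem{B} T. Beck, \emph{Localization of the first eigenfunction of a convex domain}, Comm. Partial Differential Equations 46 (2021).

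\bibitem{BCNSWW} T. Bourni, J. Clutterbuck, X. H. Nguyen, A. Stancu, G. Wei, V.-M. Wheeler, \emph{The vanishing of the fundamental gap of convex domains in $\mathbb H^n$}, Ann. Henri Poincar\'e 23 (2022), 595--614.

\bibitem{BL} H. J. Brascamp, E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

\bibitem{BP} L. Brasco, E. Parini, \emph{The second eigenvalue of the fractional $p$-Laplacian}, Adv. Calc. Var. 9 (2016), 323--355.

\bibitem{C} R. Chen, \emph{Fundamental gaps of the restricted fractional Laplacian on thin planar convex domains}, arXiv:2611.30610.

\bibitem{CL} C. Clark, R. S. Laugesen, \emph{Brunn--Minkowski inequalities for Riesz capacity in all dimensions}, arXiv:2611.19258.

\bibitem{DFGP} N. De Nitti, X. Fern\'andez-Real, F. Grube, H. Prasad, \emph{Superharmonicity of the fractional ground state}, arXiv:2608.11686.

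\bibitem{DK} B. Dyda, T. Kulczycki, \emph{Spectral gap for stable process on convex planar double symmetric domains}, Potential Anal. 27 (2007), 101--132.

\bibitem{J} D. Jerison, \emph{The diameter of the first nodal line of a convex domain}, Ann. of Math. 141 (1995), 1--33.

\bibitem{KN} G. Khan, X. H. Nguyen, \emph{Negative curvature constricts the fundamental gap of convex domains}, Ann. Henri Poincar\'e 25 (2024).

\bibitem{K} M. Kwa\'snicki, \emph{Spectral gap estimate for stable processes on arbitrary bounded open sets}, Probab. Math. Statist. 28 (2008), 163--167.

\bibitem{LL} E. H. Lieb, M. Loss, Analysis, 2nd ed., American Mathematical Society, Providence, 2001.

\bibitem{SWYY} I. M. Singer, B. Wong, S.-T. Yau, S. S.-T. Yau, \emph{An estimate of the gap of the first two eigenvalues in the Schr\"odinger operator}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 12 (1985), 319--333.

\end{thebibliography}
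\end{document}
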